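# The exponent of Ordered Level Planarity: $h$ for trees, $h/2$ for paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blažej, Klemz, Klesen, Sieper, Wolff and Zink solved Ordered Level Planarity on $h$ levels in time $n^{h+O(1)}$ for fixed $h$. They also proved it XNLP-complete, even for connected graphs. We determine the optimal exponent up to an additive constant, assuming the Strong Exponential Time Hypothesis (SETH). For bounded degree we give an $O(n^{\lfloor h/2\rfloor}\log n)$-time algorithm, and we show that exponent $h/2-O(1)$ is necessary even for a single path. For unbounded degree, exponent $h-O(1)$ is necessary even for trees. For maximum degree $n^\delta$ the exponent is $\max(1/2,\delta)\,h-O(1)$. We also show that the problem is XNLP-complete for a single path.

## 1. Introduction

An instance of **Ordered Level Planarity** (OLP) consists of a simple graph $G$, a level $\gamma(v)\in[h]=\{1,\dots,h\}$ for every vertex, and a total order $\prec$ on the vertices of each level. Adjacent vertices have different levels. The instance is *drawable* if $G$ has a crossing-free drawing in which each vertex $v$ has $y$-coordinate $\gamma(v)$, all edges are strictly $y$-monotone, and each level is ordered from left to right by $\prec$.

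We call $h$ the *height*. We write $n$ for the number of vertices, $\Delta\ge1$ for the maximum degree, and $\lambda_i$ for the number of vertices on level $i$.

### Previous results

Klemz and Rote [7] proved OLP NP-hard, even for disjoint unions of paths. Klemz and Sieper [8] showed that it is fixed-parameter tractable in the vertex cover number. For the height, the best results I know are those of Blažej et al. [1]:

* OLP can be solved in time $2^{\binom h2}\prod_i(2\lambda_i+1)\cdot n^{O(1)}$. For fixed $h$ this is $n^{h+O(1)}$, regardless of the degree.
* OLP parameterized by $h$ is XNLP-complete, even for connected graphs.

Their reduction from Multicolored Independent Set with $\kappa$ colors uses $26\kappa-9$ levels. It therefore excludes time $f(h)n^{o(h)}$ under the Exponential Time Hypothesis (ETH), but it does not determine the coefficient of $h$. Their connected instances have $\Theta(\kappa^2)$ levels, and they remark that this may be unavoidable for their construction.

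### New results

**Theorem 1.** OLP can be solved, and a drawing constructed if one exists, in time
$$2^{O(h)}\,\log n\cdot\min\Big\{\max_{c\in[\lfloor h/2\rfloor]}n^{c}\Delta^{h-2c},\ \ \prod_{i}(\lambda_i+1)\Big\}.$$
For fixed $h$ this is $O(n\cdot\max(\sqrt n,\Delta)^{h-2}\log n)$. In particular, it is $O(n^{h-1}\log n)$ in general and $O(n^{\lfloor h/2\rfloor}\log n)$ for bounded degree.

**Theorem 2.** Assume SETH, and let $\varepsilon>0$.

(a) For every $h\ge11$, OLP on trees of height at most $h$ has no $O(n^{h-9-\varepsilon})$-time algorithm.

(b) For every $h\ge15$, OLP on paths of height at most $h$ has no $O(n^{\lceil h/2\rceil-6-\varepsilon})$-time algorithm.

**Theorem 3.** OLP parameterized by the height is XNLP-complete even if $G$ is a single path. On paths it is also NP-complete, and under ETH it has no $f(h)n^{o(h)}$-time algorithm for any computable $f$.

For rational $\delta\in[0,1]$, let $\omega(h,\delta)$ be the infimum of all $c$ such that instances of height at most $h$ with $\Delta\le2n^\delta$ can be solved in time $O(n^c)$.

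**Corollary 4.** Assume SETH. Let $h\ge15$ and $\eta=\max(1/2,\delta)$. Then
$$\eta\,(h-12)\le\omega(h,\delta)\le\eta\,h.$$

Theorem 3 also bears on extending partial upward planar drawings. Da Lozzo, Di Battista and Frati [4] solve that problem for oriented paths in polynomial time, provided that no edge is predrawn and the predrawn vertices have distinct $y$-coordinates. OLP is the case in which all vertices and no edges are predrawn. So, when no embedding is prescribed, the distinctness assumption cannot be dropped unless P = NP.

**Credit for ideas.** The schedules of Section 2 reformulate the sweeping sequences of [1]. I derive them with a left-to-right ordering argument in the style of Guibas and Yao [6]. The count in Section 3 extends an observation about synchronous message passing: among $h$ processes, at most $h/2$ messages are pairwise concurrent [5]. Encoding a number as a horizontal shift appears in [1], although the gadgets here are different. Splitting SAT variables into groups is standard; see [9].

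## 2. Schedules

Isolated vertices do not affect drawability, so we delete them. An edge *passes* every level strictly between the levels of its ends.

A *schedule* assigns a closed interval $I(v)\subset\mathbb R$ to every vertex and distinct times $\tau(e)$ to the edges, subject to three conditions. We say that $v$ is *active* during $I(v)$.

* **(S1)** If $u\prec v$, then $I(u)$ lies strictly before $I(v)$.
* **(S2)** Both ends of $e$ are active at time $\tau(e)$.
* **(S3)** No vertex on a level passed by $e$ is active at time $\tau(e)$.

**Lemma 5.** An instance is drawable if and only if it has a schedule.

*Proof.* Given a schedule, place each vertex $v$ at any $x$-coordinate in $I(v)$. Draw $e$ as the polyline through the points $(\tau(e),i)$, for all levels $i$ that it passes. By (S3), no edge runs through a vertex. Suppose $\tau(e)<\tau(f)$ and both edges meet level $i$. By (S1)–(S3), $e$ meets it strictly to the left of $f$, unless they share an end there. So there are no crossings.

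Conversely, take a drawing. Write $e\lhd f$ if some horizontal line meets $e$ strictly to the left of $f$. Since edges do not cross, $e$ is then weakly left of $f$ at every common height. In particular, $\lhd$ has no cycle of length two.

Suppose $\lhd$ has a cycle, and take a shortest one. Let $f$ be an edge on it whose upper end is lowest, say at height $y$. Let $e\lhd f\lhd g$ be consecutive on the cycle. All three edges meet height $y$, weakly in this order. If they do not all meet it in the same point, then $e\lhd g$. Otherwise both relations are witnessed below $y$. Then all three edges are present just below $y$, strictly in this order, and again $e\lhd g$. This gives a shorter cycle, a contradiction.

Number the edges by a linear extension of $\lhd$, and let $I(v)$ be the convex hull of the numbers of the edges at $v$. Conditions (S1) and (S2) are immediate. An edge that passes the level of $v$ passes to the left or to the right of $v$. It therefore precedes all edges at $v$ or follows them all, which gives (S3). ∎

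The next fact follows from (S2) and is the basis of the lower bounds.

**Lemma 6.** In a schedule, the times at which a given connected subgraph has an active vertex form an interval. ∎

## 3. The algorithm: proof of Theorem 1

Reject if $G$ is not planar. From now on $|E|\le3n$.

Write $f\to e$ if some end of $f$ precedes some end of $e$ in $\prec$. Given $S\subseteq E$, call a vertex *open* if it has an edge in $S$ and an edge outside $S$. An edge $e\notin S$ is *ready for $S$* if

1. every $f$ with $f\to e$ belongs to $S$, and
2. $e$ passes no level containing an open vertex.

If we sort the edges of a schedule by time, each edge is ready for the set of earlier edges. Conversely, any such ordering gives a schedule, by taking convex hulls as above. We therefore explore all sets reachable from $\emptyset$ by adding ready edges, and we accept if we reach $E$. Lemma 5 then gives a drawing in time $O(nh)$.

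**Number of reachable sets.** A reachable set $S$ is closed under $\to$-predecessors, and $\to$ is acyclic on $S$. Hence $S$ is determined by the set $A$ of those of its edges that have no $\to$-successor in $S$.

Let $U$ be the set of ends of edges of $A$. No two edges of $A$ are related by $\to$, so $U$ has at most one vertex on each level. By planarity, $G[U]$ has at most $3h$ edges. Thus each $U$ arises from at most $8^h$ reachable sets.

There are at most $\prod_i(\lambda_i+1)$ choices for $U$. For a second bound, suppose $U\neq\emptyset$, and take an inclusion-minimal subset of $A$ that covers $U$. It is a disjoint union of $c\le h/2$ stars, each with at least two vertices. There are at most $2^h$ possible sequences of star sizes. A star with $s$ vertices is specified by one oriented edge and $s-2$ further neighbors of its tail, giving at most $6n\Delta^{s-2}$ choices. So the number of nonempty sets $U$ is at most
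$$2^h\max_{c\in[\lfloor h/2\rfloor]}(6n)^c\Delta^{h-2c}.$$

**Time per set.** Group the edges by the pair of levels they join, and sort each group lexicographically by the ranks of the two ends. Reject if some group is not monotone in both ranks, since two of its edges must then cross. Each group is now a $\to$-chain, and a reachable set meets it in a prefix. We store a set as $\binom h2$ prefix lengths.

Only the first unused edge of a group can be ready. From these edges we find, on each level, the leftmost vertex that has an unused edge. Condition 1 says that both ends of $e$ are such vertices. A vertex is open exactly if it is such a vertex and is also an end of the last used edge of some group. With a balanced search tree for the visited sets, each set costs $h^{O(1)}\log n$ time.

This proves the main bound. The simplified bounds follow from
$$n^c\Delta^{h-2c}=n\,(\sqrt n)^{2c-2}\Delta^{h-2c}\le n\max(\sqrt n,\Delta)^{h-2}.\qquad\blacksquare$$

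## 4. Register systems

The lower bounds pass through a numerical problem. A *register system* has $k$ registers, a range $N$, and *windows* $1,\dots,W$, with the following data.

* Each window $w$ has a register $\rho(w)\in[k]$ and a set $A_w\subseteq[N]$. It is either a *left* or a *right* window. Its *loss* at $x\in[N]$ is
$$\ell_w(x)=\begin{cases}|\{a\in A_w:a<x\}|&\text{for a left window,}\\ |\{a\in A_w:a>x\}|&\text{for a right window.}\end{cases}$$
* The windows are partitioned into consecutive nonempty *blocks* $J_1,\dots,J_b$, with integer *budgets* $\beta_j\ge0$.
* Some pairs $(w,w')$ are *links*. In a link, $w'$ is the next window after $w$ that has the same register.

We seek values $x_w\in[N]$ such that $\sum_{w\in J_j}\ell_w(x_w)\le\beta_j$ for every $j$. They form an *increasing solution* if $x_w\le x_{w'}$ for all links $(w,w')$. They form a *decreasing solution* if $x_w\ge x_{w'}$ for all links.

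The two versions are equivalent by *reflection*: apply $x\mapsto N+1-x$ to all values and sets, and exchange left with right. We may assume that every register is used and that $\beta_j\le\sum_{w\in J_j}|A_w|$.

A *layered formula* has variables $y_{p,i}$ with domain $[D]$, where $i\in[\kappa]$ and $p\in[\Lambda]$ is the *layer*. It has $m$ clauses. Each clause is a nonempty disjunction of conditions "$y_{p,i}\in Y$" with $Y\subseteq[D]$, and it involves either one layer or two consecutive layers.

**Lemma 7.** From a layered formula one can construct a register system that has an increasing solution if and only if the formula is satisfiable. It has $N=2\kappa D+2$ and $W\le(\kappa+1)(\Lambda+2m)$. It has $\kappa+1$ registers if $\Lambda=1$, and $2\kappa+2$ registers otherwise.

*Proof.* Put $M=\kappa D+1$ and $N=2M$. Add a dummy variable $y_{p,0}$ to every layer. An integer $\xi$ *decodes* to the element of $[D]$ nearest to it. For a clause $C$ and a variable $y$, let $\chi_{C,y}(\xi)=1$ if the decoded value satisfies a condition of $C$ on $y$, and let $\chi_{C,y}(\xi)=0$ otherwise.

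The *start block* of a layer has one right window for each of its $\kappa+1$ variables. Each has the set $\{2,4,\dots,2M\}$, and hence loss $M-\lfloor x/2\rfloor$. The budget is $\kappa M$, so the block expresses
$$\sum_w\lfloor x_w/2\rfloor\ge M.\tag{1}$$

Let $C$ be a clause involving $g\in\{1,2\}$ layers. Its block has budget $gM-1$. It has one left window $w$ for each variable $y$ of these layers, including the dummies. Choose $A_w$ so that
$$\ell_w(2\xi)=\xi-\chi_{C,y}(\xi)\qquad\text{for all }\xi\in[M].\tag{2}$$
Such a set exists. The right side is $0$ or $1$ at $\xi=1$, which we realize by a subset of $\{1\}$. From $\xi$ to $\xi+1$ it grows by $0$, $1$ or $2$, which we realize by a subset of $\{2\xi,2\xi+1\}$.

For $p=1,\dots,\Lambda$, list the start block of layer $p$, followed by the blocks of the clauses whose last layer is $p$. Give the windows of $y_{p,i}$ the register $(p\bmod2,\,i)$, and link consecutive windows of the same variable. These are valid links, because all windows of layer $p$ precede those of layer $p+2$.

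Given a satisfying assignment, set $y_{p,0}=M-\sum_{i\ge1}y_{p,i}\in[M]$. Give each window twice the value of its variable. Then all links and (1) hold with equality. By (2), each clause block has loss at most $gM-1$.

Conversely, take an increasing solution. For each variable $y$, let $\xi_y=\lfloor x_w/2\rfloor$, where $w$ is its start window. Every later window of $y$ has value at least $2\xi_y$. Left losses are nondecreasing, so by (2) the window of $y$ in the block of $C$ has loss at least $\xi_y-\chi_{C,y}(\xi_y)$. (This is trivial if $\xi_y=0$.) Using (1),
$$gM-1\ \ge\ \sum_y\xi_y-\sum_y\chi_{C,y}(\xi_y)\ \ge\ gM-\sum_y\chi_{C,y}(\xi_y).$$
So the decoded values satisfy $C$. ∎

## 5. From register systems to trees and paths

**Proposition 8.** From a register system one can construct

* a tree $G_T$ of height $k+8$ that is drawable if and only if there is an increasing solution, and
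* a path $G_P$ of height $2k+9$ that is drawable if and only if there is a decreasing solution.

Both have $O(kWN)$ vertices.

An *up-pin* is a vertex that we join to the top level. A *down-pin* is a vertex that we join to the bottom level.

The idea is as follows. Place a row of alternating up-pins and down-pins between the two levels of a zigzag path. While the zigzag is in progress, an up-pin can be served only when the zigzag is down, and a down-pin only when it is up. The zigzag must therefore oscillate at least as often as the row alternates. In $G_T$, one zigzag limits the speed of $k$ rows, each costing one level. In $G_P$, one row drives $k$ zigzags, each costing two levels.

### Rounds

Put $L=N+2$, $o_w=(w-1)L$ and $R=WL-1$. There are *rounds* $0,\dots,R$. Window $w$ owns the rounds $o_w+a$ for $0\le a\le N+1$. Such a round is *deep* if $a\in A_w\cup\{0,N+1\}$. The *anchor* $\alpha_w$ is $o_w$ for a left window and $o_w+N+1$ for a right window.

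Given values $x_w$, call the rounds strictly between $\alpha_w$ and $o_w+x_w$ *covered*. Then $\ell_w(x_w)$ is the number of covered deep rounds of window $w$. Define
$$\pi_j=(\text{number of deep rounds of block }J_j)-\beta_j\ \ge 2 .$$
Block $J_j$ meets its budget exactly if it has at least $\pi_j$ uncovered deep rounds.

### Levels

From bottom to top, the levels are
$$\begin{aligned}G_T:&\quad\bot,\ \mathsf d,\ \mathsf z,\ \mathsf c_0,\ \mathsf v,\ \mathsf c_1,\dots,\mathsf c_k,\ \mathsf q,\ \mathsf g,\ \top;\\ G_P:&\quad\bot,\ \mathsf a_0,\dots,\mathsf a_k,\ \mathsf d,\ \mathsf v,\ \mathsf z,\ \mathsf c_0,\dots,\mathsf c_k,\ \mathsf q,\ \mathsf g,\ \top.\end{aligned}$$
Within each constituent path defined below, vertices on a common level are ordered as they occur along that path. Vertices of different gates are ordered by window number.

### Parts common to both graphs

**The clock** is the path
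$$K_0,\ q_1,\ K_1,\ q_2,\ \dots,\ q_R,\ K_R,\ s_{b+1},$$
where
$$K_t=\begin{cases}(r_t,s_j,d_t)&\text{if $t$ is the first round of block }J_j,\\ (r_t,d_t)&\text{if $t$ is any other deep round,}\\ (r_t)&\text{if $t$ is not deep.}\end{cases}$$
The *peaks* $q_t$ lie on level $\mathsf q$. The vertices $r_t$ lie on $\mathsf c_0$, the $s_j$ on $\mathsf z$, and the $d_t$ on $\mathsf d$.

**The tally** of block $J_j$ lies on $\mathsf z$, between $s_j$ and $s_{j+1}$. It consists of $\pi_j$ up-pins, with one down-pin between each two consecutive ones.

**The gate** $\Gamma_w$ of window $w$ is a path with two special ends. The *fixed marker* $\phi_w$ lies on $\mathsf q$ and has exactly $\alpha_w$ peaks to its left. The *floating marker* $\mu_w$ lies on $\mathsf c_{\rho(w)}$. The gate runs from $\phi_w$ to $\mu_w$ for a left window, and from $\mu_w$ to $\phi_w$ for a right window.

In $G_T$, the inner vertices of a gate form a zigzag on the levels $\mathsf g,\mathsf v,\mathsf g,\dots,\mathsf v,\mathsf g$, with $N$ vertices on $\mathsf v$. In $G_P$, a gate has a single inner vertex, on $\mathsf g$. In both graphs, every gate lies strictly between $\mathsf z$ and $\top$.

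### Completing the tree

1. For every link $(w,w')$, put $o_{w'}-o_w$ down-pins between $\mu_w$ and $\mu_{w'}$, with one up-pin between each two consecutive ones.
2. Put a single vertex, a *hub*, on each of $\top$ and $\bot$. Join all up-pins to the top hub and all down-pins to the bottom hub.
3. On each of $\mathsf c_1,\dots,\mathsf c_k$, add a leftmost vertex adjacent to $r_0$ and a rightmost vertex adjacent to $s_{b+1}$. These leaves are the *guards*.
4. Join $r_0$ to both hubs. Join the second vertex of every gate to the top hub.

The result is a tree.

### Completing the path

1. Let $Z^-$ be a zigzag between $\bot$ and $\mathsf z$ that starts and ends on $\bot$. Its vertices on $\mathsf z$ are all the down-pins, in order. Define $Z^+$ likewise for $\top$ and the up-pins.
2. For $0\le i\le k$, let $F_i$ be a zigzag between $\mathsf a_i$ and $\mathsf c_i$ that starts and ends on $\mathsf a_i$. Call its vertices on $\mathsf c_i$ *tips*.
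   * $F_0$ has $R$ tips. The $t$-th lies between $r_{t-1}$ and $r_t$.
   * For $i\ge1$, $F_i$ has $R$ tips before the first marker on $\mathsf c_i$ and $R$ tips after the last. Between consecutive markers $\mu_w,\mu_{w'}$ it has $o_{w'}-o_w$ tips if $(w,w')$ is a link, and $o_{w'}-o_w+N$ tips otherwise.
3. Concatenate the gates into the path $B=O_0\,\Gamma_1\,O_1\cdots\Gamma_W\,O_W$. Each *connector* $O_w$ is a new zigzag on the levels $\mathsf g,\mathsf v,\dots,\mathsf v,\mathsf g$, with $2L$ vertices on $\mathsf v$.
4. The graph now consists of the disjoint paths
$$Z^-,\ F_0,\dots,F_k,\ \text{the clock},\ B,\ Z^+,$$
which we call *strands*. Join the first vertices of strands 1 and 2 by an edge, then the last vertices of strands 2 and 3, and so on alternately.

The result is a single path. In both graphs every level has $O(WN)$ vertices, which gives the size bound. The next two sections prove the equivalences.

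## 6. A schedule yields a solution

Fix a schedule of $G_T$ or $G_P$. If no peak is active at time $\theta$, define the *round of $\theta$* as the number of peaks whose intervals lie before $\theta$. For each pin $u$, fix an edge from $u$ to $\top$ or $\bot$, and let $\tau(u)$ be its time.

Let $\theta_w$ be the time of the edge of $\Gamma_w$ at $\mu_w$. This edge passes $\mathsf q$, so $\theta_w$ has a round $t_w$. Let $x_w$ be the element of $[N]$ nearest to $t_w-o_w$. Every covered round of $w$ lies strictly between $\alpha_w$ and $t_w$. We show that the values $x_w$ form a solution.

**Budgets, in both graphs.** Let $u$ be an up-pin in the tally of $J_j$. At time $\tau(u)$, no clock or gate vertex on level $\mathsf z$ or higher is active. Since $s_j\prec u\prec s_{j+1}$, Lemma 6 shows that some vertex of the clock between $s_j$ and $s_{j+1}$ is active. It must be $d_t$ for a deep round $t$ of $J_j$, and it is the only active clock vertex.

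Apply Lemma 6 to the two parts of the clock obtained by deleting $d_t$. The first contains $s_j$, so it is active only before $\tau(u)$. The second contains $s_{j+1}$, so it is active only after $\tau(u)$. Hence $\tau(u)$ has round $t$.

Each gate $\Gamma_w$ has an active vertex at some time of round $\alpha_w$ and at some time of round $t_w$. It has none at time $\tau(u)$. By Lemma 6, $t$ is not strictly between $\alpha_w$ and $t_w$. So $t$ is uncovered.

Any two up-pins of the tally have a down-pin between them, whose edge passes $\mathsf d$. They therefore give different vertices $d_t$. Thus $J_j$ has at least $\pi_j$ uncovered deep rounds, and it meets its budget.

**Links in $G_T$.** Let $(w,w')$ be a link, and let $u$ be a down-pin between $\mu_w$ and $\mu_{w'}$. Because of the guards, $r_0$ is active at some time before $\tau(u)$, and $s_{b+1}$ is active at some time after it. So some clock vertex is active at time $\tau(u)$. The edge of $u$ passes $\mathsf c_0$, $\mathsf z$ and $\mathsf d$, so this vertex is a peak.

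Different down-pins give different peaks, because the up-pins between them have edges passing $\mathsf q$. The intervals of all these peaks lie between $\theta_w$ and $\theta_{w'}$. Hence $t_{w'}-t_w\ge o_{w'}-o_w$, which implies $x_w\le x_{w'}$.

**Links in $G_P$.** Let $(w,w')$ be a link with register $i$. For each $t$ with $t_w<t\le t_{w'}$, let $\sigma_t$ be the time of an edge at the $t$-th tip of $F_0$.

The time $\sigma_t$ lies between $I(r_{t-1})$ and $I(r_t)$. So some vertex strictly between $r_{t-1}$ and $r_t$ along the clock is active then. The edge of $F_0$ passes $\mathsf d$ and $\mathsf z$, so this vertex is $q_t$. In particular, $\theta_w<\sigma_t<\theta_{w'}$.

The path $F_i$ has tips before $\mu_w$ and after $\mu_{w'}$, so it has an active vertex at time $\sigma_t$. The edge of $F_0$ passes $\mathsf a_i$. The active vertex is therefore a tip, and it lies between $\mu_w$ and $\mu_{w'}$.

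For $t<t'$, the edge $q_tr_t$ passes $\mathsf c_i$. Its time lies in $I(r_t)$, and hence between $\sigma_t$ and $\sigma_{t'}$. So different values of $t$ give different tips. Hence $t_{w'}-t_w\le o_{w'}-o_w$, which implies $x_w\ge x_{w'}$.

## 7. A solution yields a schedule

We build a schedule by a sequence of operations at distinct times.

* We may *activate* the next vertex of a level, in the order $\prec$, if no vertex on that level is active.
* We may *execute* an edge if its ends are active and no level that it passes has an active vertex.
* We may *deactivate* a vertex.

A sequence that executes every edge once gives a schedule. It is convenient to mark active vertices by *tokens*. To *move* a token along an edge $uv$, activate $v$, execute $uv$, and deactivate $u$.

Take an increasing solution for $G_T$, or a decreasing solution for $G_P$. Put
$$t_w=o_w+x_w,\qquad t_w^-=\min(\alpha_w,t_w),\qquad t_w^+=\max(\alpha_w,t_w).$$
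Then $t_w^-<t_w^+$ and $0<t_w<R$. In each block $J_j$, *select* $\pi_j$ uncovered deep rounds.

The clock token starts on $r_0$. For $t=0,\dots,R$ we perform the following steps, omitting step 1 when $t=0$. The meaning of *firing* a pin, and the remaining details, are given for each graph below.

1. The clock token is on $q_t$. If the next vertex on $\mathsf z$ is a down-pin, fire it.
2. Advance the clock token to the last vertex of $K_t$.
3. If $t=t_w^+$, advance the token on $\Gamma_w$ to the last vertex of $\Gamma_w$.
4. If $t$ is selected, fire the next up-pin on $\mathsf z$.
5. If $t=t_w^-$, bring a token to the first vertex of $\Gamma_w$, and move it to the second vertex, on $\mathsf g$.
6. Move the clock token to its next vertex, which is $q_{t+1}$ or $s_{b+1}$.

These steps respect the order on $\mathsf z$. The vertex $s_j$ is visited before step 4 of the first round of $J_j$. Each selected round fires one up-pin, and the following down-pin, if any, is fired at the start of the next round.

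They also respect the order on $\mathsf q$, because $\phi_w$ is visited in round $\alpha_w$. The marker $\mu_w$ is visited in round $t_w$. The gates are traversed one after another. It remains to check the orders on the levels $\mathsf c_i$, and that no operation is obstructed.

### The tree

The hubs are active throughout. To fire a leaf, activate it, execute its edge, and deactivate it. At the start, execute the two edges from $r_0$ to the hubs, and fire the left guards. At the end, fire the right guards. No other vertices are active at these times. Supplement the steps as follows.

* In step 1, fire the next vertex on each of $\mathsf c_1,\dots,\mathsf c_k$ if it is a down-pin.
* At the end of step 3, remove the token of the finished gate.
* In step 4, fire the next vertex on each of $\mathsf c_1,\dots,\mathsf c_k$ if it is an up-pin. If $t$ is covered, first move the gate token down to $\mathsf v$, and afterwards move it back up to $\mathsf g$.
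* In step 5, the gate token is newly placed. When it reaches $\mathsf g$, execute the edge to the top hub.

A gate covers fewer than $N$ rounds, so it has enough vertices on $\mathsf v$. Its unused vertices are traversed in step 3.

Outside steps 3–5, any gate token is on $\mathsf g$. So the clock moves and the down-pins are unobstructed. During steps 3–5, the clock token is on $\mathsf d$ or $\mathsf c_0$, below the whole gate. So the gate moves are unobstructed.

In step 4, a gate token exists only if $t$ is covered, and it is then on $\mathsf v$ while pins are fired. So the up-pins on $\mathsf c_1,\dots,\mathsf c_k$ are unobstructed. If $t$ is selected, there is no gate token and the clock token is on $\mathsf d$. So the up-pin on $\mathsf z$ is unobstructed too.

Finally, consider a link $(w,w')$. Its down-pins are fired one per round, beginning in round $t_w+1$. The last is fired in step 1 of round
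$$t_w+o_{w'}-o_w=o_{w'}+x_w\le t_{w'}.$$
This is before $\mu_{w'}$ is visited, so the orders on the levels $\mathsf c_i$ are respected.

### The path

Place a token on the first vertex of every strand. These vertices lie on $\bot,\mathsf a_0,\dots,\mathsf a_k,\mathsf c_0,\mathsf g,\top$, in the order of the strands. We can therefore execute the joining edges between first vertices.

To fire a pin, move the token of $Z^-$ or $Z^+$ to the pin and then on to its next vertex. Outside step 1, the token of each $F_i$ rests on $\mathsf a_i$. Outside steps 3–5, the token of $B$ rests on $\mathsf g$. Hence steps 2 and 6 are unobstructed.

*Step 1.* Move the tokens of $F_k,\dots,F_0$ up, in this order. Fire the down-pin, if there is one; all levels strictly between $\bot$ and $\mathsf z$ are now free. Then move the tokens of $F_0,\dots,F_k$ down, in this order. Whenever the token of $F_i$ moves, every other token is below $\mathsf a_i$ or above $\mathsf c_i$. So these moves are unobstructed. The $t$-th tip of $F_0$ is visited between $r_{t-1}$ and $r_t$, as required.

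For the same reason, the token of $F_i$ can make any number of extra down-and-up moves immediately after going up. For $i\ge1$ we use this freedom in two situations:

* in round $t_w$ with $\rho(w)=i$, the token advances to the last tip before $\mu_w$;
* in round $R$, it advances to its last tip.

This respects the order on $\mathsf c_i$, provided that no stretch of tips runs out early. Between consecutive markers $\mu_w,\mu_{w'}$ we need at least
$$t_{w'}-t_w=o_{w'}-o_w+x_{w'}-x_w$$
tips. For a link there are enough because $x_{w'}\le x_w$. Otherwise there are enough because $x_{w'}-x_w<N$. The $R$ tips in the first and last stretches also suffice.

*Steps 3 and 5.* In step 3, the token of $B$ continues to the first vertex of $O_w$. In step 5, it enters $\Gamma_w$ from the last vertex of $O_{w-1}$. These moves stay strictly between $\mathsf c_0$ and $\top$, where there is no other token.

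*Step 4.* In an uncovered round, the token of $B$ is on a connector. If the round is also deep, the clock token is on $\mathsf d$, so the token of $B$ can move freely between $\mathsf g$ and $\mathsf v$. In a selected round, move it down to $\mathsf v$, fire the now unobstructed up-pin, and move it back up.

A connector holds the token during step 4 of at most $2L$ rounds, so it is long enough. At least one of these rounds is deep: round $0$ for $O_0$, and round $o_w+N+1$ for $O_w$ with $w\ge1$. In the last such deep round, finish step 4 by advancing the token to the end of the connector. It is then in the position required for entering the next gate.

After round $R$, every token is on the last vertex of its strand. These vertices lie on $\bot,\mathsf a_0,\dots,\mathsf a_k,\mathsf z,\mathsf g,\top$, again in the order of the strands. Execute the remaining joining edges.

Together with Lemma 5 and Section 6, this proves Proposition 8. ∎

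## 8. The lower bounds

The constructions of Lemma 7 and Proposition 8 only copy, count and list objects. They can be carried out in time linear in the output size, up to logarithmic factors and the cost of evaluating $\chi$. They can also be carried out in logarithmic space. Indeed, a window or vertex is named by a constant number of polynomially bounded integers, and its data (set, level, rank, neighbors) are obtained by counting.

**Proof of Theorem 2.** SETH implies that, for every $\varepsilon'>0$, CNF-SAT with $\nu$ variables and $m$ clauses cannot be solved in time $2^{(1-\varepsilon')\nu}(\nu+m)^{O(1)}$.

Fix $\kappa\ge2$, and split the Boolean variables into $\kappa$ groups of size at most $\lceil\nu/\kappa\rceil$. Treat an assignment to a group as the value of one variable with domain size $D=2^{\lceil\nu/\kappa\rceil}$. This gives a layered formula with one layer.

Lemma 7 gives a register system with $k=\kappa+1$ registers. Apply Proposition 8 to it for the tree, and to its reflection for the path. We obtain a tree of height $\kappa+9$ and a path of height $2\kappa+11$. Each is drawable exactly if the formula is satisfiable, and each has $n=O(m\,2^{\nu/\kappa})$ vertices. The construction takes time $2^{\nu/\kappa}(\nu+m)^{O(1)}$.

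We may assume $\varepsilon\le1$. An $O(n^{\kappa-\varepsilon})$-time algorithm for either family would solve CNF-SAT in time $2^{(1-\varepsilon/\kappa)\nu}(\nu+m)^{O(1)}$, contradicting SETH. Take $\kappa=h-9$ for (a), and $\kappa=\lceil h/2\rceil-6$ for (b). ∎

**Proof of Theorem 3.** Membership in XNLP is proved in [1]. An edge ordering as in Section 3 certifies membership in NP.

In Chained Multicolored Independent Set, the vertices of a graph are partitioned into nonempty classes $V_{p,i}$, with $p\in[\Lambda]$ and $i\in[\kappa]$. Edges only join classes whose first indices differ by at most one. The task is to find an independent set containing exactly one vertex of each class. With parameter $\kappa$, this problem is XNLP-complete [2].

Let $D$ be the largest class size. Let the variable $y_{p,i}$ choose a vertex of $V_{p,i}$ through a surjection from $[D]$. For each edge $uv$ between different classes, add the clause "$u$ is not chosen or $v$ is not chosen". This is a layered formula. Lemma 7, reflection and Proposition 8 turn it, in logarithmic space, into an equivalent path of height at most $4\kappa+13$. This proves XNLP-hardness.

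The case $\Lambda=1$ is Multicolored Independent Set. It is NP-hard, and under ETH it has no $f(\kappa)n^{o(\kappa)}$-time algorithm [3, Chapter 14]. Our reduction runs in polynomial time and has height $O(\kappa)$, so both statements transfer. ∎

**Proof of Corollary 4.** Theorem 1 gives $\omega(h,\delta)\le1+\eta(h-2)\le\eta h$. For $\delta\le1/2$, Theorem 2(b) gives $\omega(h,\delta)\ge(h-12)/2$.

Let $\delta>1/2$, and take a tree from the proof of Theorem 2(a), with $n_0$ vertices. Extend its clock beyond $s_{b+1}$ by a zigzag on $\mathsf d$ and $\mathsf z$, placed to the right of all other vertices, until there are $n=\lceil n_0^{1/\delta}\rceil$ vertices.

A no-instance remains a no-instance. A yes-instance remains a yes-instance, because the clock token can traverse the extension at the very end. The new tree has $\Delta\le n_0\le n^\delta$. So an $O(n^c)$-time algorithm solves the original instance in time $O(n_0^{c/\delta})$. By the proof of Theorem 2(a), this forces $c\ge\delta(h-9)$. ∎

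## 9. What remains open

Under SETH, the coefficient of $h$ in the exponent is now determined for every degree bound of the form $n^\delta$. The additive constants are not. The optimal exponent lies between $h-9$ and $h-1$ in general, and between $\lceil h/2\rceil-6$ and $\lfloor h/2\rfloor$ for every constant degree bound $\Delta\ge2$.

## References

1. V. Blažej, B. Klemz, F. Klesen, M. D. Sieper, A. Wolff, J. Zink. Constrained and ordered level planarity parameterized by the number of levels. *SoCG 2024*; arXiv:2403.13702.
2. H. L. Bodlaender, C. Groenland, J. Nederlof, C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. *FOCS 2021*; arXiv:2105.14882.
3. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
4. G. Da Lozzo, G. Di Battista, F. Frati. Extending upward planar graph drawings. arXiv:1902.06575.
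5. V. K. Garg, C. Skawratananond. Timestamping messages in synchronous computations. *ICDCS 2002*.
6. L. J. Guibas, F. F. Yao. On translating a set of rectangles. *STOC 1980*.
7. B. Klemz, G. Rote. Ordered level planarity and its relationship to geodesic planarity, bi-monotonicity, and variations of level planarity. *ACM Trans. Algorithms* 15(4), 2019.
8. B. Klemz, M. D. Sieper. Constrained level planarity is FPT with respect to the vertex cover number. *ICALP 2024*; arXiv:2404.16723.
9. M. Pătraşcu, R. Williams. On the possibility of faster SAT algorithms. *SODA 2010*.
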